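\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teor}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PGammaL}{{\operatorname{P\Gamma L}}}

\begin{document}

\title[Spread of alternating groups]{On the spread of the alternating group of odd composite degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n$ be an odd composite number and let $p$ be its smallest prime divisor. We prove that the spread and the uniform spread of $A_n$ both have order of magnitude $p^3$. When $n$ is large compared with $p$, we show that both are equal to $\mu(p)-1$, where $\mu(p)$ is the solution of a finite colouring problem. We also prove that $S_{15}$ has a pairwise generating set of size $2^{14}$, which decides the last open odd degree.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{spread} $s(G)$ of a finite non-cyclic group $G$ is the largest integer $k$ such that, for any nontrivial $x_1,\ldots,x_k\in G$, some $y\in G$ satisfies $\langle x_i,y\rangle=G$ for all $i$. The \emph{uniform spread} $u(G)$ is the largest $k$ for which $y$ can always be taken from one fixed conjugacy class. Thus $u(G)\le s(G)$. Breuer, Guralnick and Kantor \cite{BGK} proved that $u(G)\ge 2$ for every non-abelian finite simple group.

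Brenner and Wiegold \cite{BW} introduced the spread in 1975. They proved that $s(A_n)=4$ for even $n\ge 8$, and they found that odd degrees behave very differently. Determining $s(A_n)$ for odd $n$ has remained an open problem; see \cite{Bu,Ha} for surveys of the subject. Guralnick and Shalev \cite{GS} showed that $s(A_n)$ tends to infinity exactly when the smallest prime divisor $p$ of $n$ does, and for composite $n$ the upper bound $\binom{2p+1}{3}$ goes back to their work. The lower bounds known to us add up, over the $x_i$, the probabilities that a random $n$-cycle fails to generate $A_n$ with $x_i$. For a $3$-cycle this probability is at least of order $p^{-2}$, so that method stops at order $p^2$.

Our first result closes this gap.

\begin{teor}\label{order}
There is an absolute constant $c>0$ such that, if $n$ is an odd composite number with smallest prime divisor $p$, then
$$cp^3\le u(A_n)\le s(A_n)<\binom{2p+1}{3}.$$
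\end{teor}

The second result gives the exact value. Call a family of $3$-cycles and double transpositions of a finite set \emph{$t$-blocking} if every colouring of the set with at most $t$ colours is preserved by some member of the family. Let $\mu(t)$ be the least size of a $t$-blocking family.

\begin{teor}\label{exact}
Let $p$ be an odd prime. For every sufficiently large $n$ whose smallest prime divisor is $p$,
$$s(A_n)=u(A_n)=\mu(p)-1.$$
\end{teor}

The degrees covered by Theorem \ref{exact} have density $1$ among the odd integers. Since $\mu(2)=5$, the formula extends that of Brenner and Wiegold. Each $\mu(p)$ can be found by a finite search, but we have no closed formula for it. We prove that $\mu(3)\le 21$ and that
$$\tfrac{4}{27}p^3\le\mu(p)\le\left(\tfrac{32}{27}+o(1)\right)p^3.$$
The two upper bounds also hold for $s(A_n)+1$ in every odd composite degree. Prime degrees are not treated here.

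The approach has parallels in the work of Fumagalli, Garonzi and Gheri \cite{FGG} on $\omega(A_n)$, where $\omega(G)$ is the largest size of a subset of $G$ any two distinct elements of which generate $G$. They sort the $n$-cycles by their block systems and discard the other overgroups by counting conjugates. They then choose a conflict-free transversal using only a bound on the conflicts at each vertex. We use their count of conjugates, but our transversal picks a position on a single $n$-cycle for each point. Our conflicts involve up to four vertices and we need to count transversals. For these reasons Theorem \ref{order} uses the local lemma, as Blackburn \cite{B} did, where \cite{FGG} uses a theorem of Haxell.

Haxell's theorem itself, applied as in \cite{FGG}, gives our last result. Blackburn \cite{B} and Stringer \cite{St} proved that $\omega(S_n)=2^{n-1}$ for odd $n\ne 5,9,15$, and Stringer showed that this fails for $n=5,9$. The case $n=15$ is recorded as open in \cite{FGM}.

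\begin{teor}\label{fifteen}
$\omega(S_{15})=2^{14}$.
\end{teor}

\section{Technical lemmas}

A \emph{test} is a set $\{e,f\}$ of two distinct $2$-element sets of points. A colouring \emph{fails} the test if both $e$ and $f$ are monochromatic, and \emph{passes} it otherwise. A uniformly random colouring with $t$ colours fails a given test with probability $t^{-2}$.

A nontrivial even permutation $x$ has a cycle of length at least $3$ or two cycles of length $2$. So we can fix a test $T(x)=\{e,f\}$ such that each of $e,f$ lies inside a cycle of $x$. A $3$-cycle or double transposition $x$ preserves a colouring if and only if the colouring fails $T(x)$, and every test can arise in this way. Hence $\mu(t)$ is also the least number of tests such that no colouring with $t$ colours passes all of them.

The first two parts of the next lemma adapt arguments used by Alon \cite{Alon} for the chromatic number of hypergraphs.

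\begin{lemma}\label{mu}
Let $t\ge 2$.
\begin{enumerate}
\item $\mu(t)\ge 4t^3/27$.
\item On $2t+1$ points there is a $t$-blocking family of size $\binom{2t+1}{3}$, and there is one of size at most $(32/27+o(1))t^3$ as $t\to\infty$.
\item $\mu(2)=5$, and on $7$ points there is a $3$-blocking family of size $21$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $a=\lceil 2t/3\rceil$ and take fewer than $a^2(t-a+1)$ tests. By averaging, some colouring with $a$ colours fails at most $t-a$ of them. Choose a point in each failed test and give every chosen point a new colour of its own. The resulting colouring passes all the tests. So $\mu(t)\ge a^2(t-a+1)\ge 4t^3/27$.

(2) For the first family take one $3$-cycle on each triple. For the second, let $b=\lceil t/3\rceil$ and use $N=t+b+1$ points. Split the $\binom N2$ pairs into $b$ groups whose sizes differ by at most $1$, and take all tests made of two pairs from the same group. A colouring with $t$ colours has at least $b+1$ monochromatic pairs, so it fails a test. The number of tests is $(1+o(1))N^4/(8b)=(32/27+o(1))t^3$.

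(3) The five reflections of a pentagon form a $2$-blocking family. Four tests are not enough, since each is failed by a quarter of the $2$-colourings and a constant colouring fails all four.

The $21$ transvections of $\mathbb F_2^3$ act as double transpositions on the nonzero vectors. They correspond to the tests whose two pairs have the same sum. Suppose that a colouring with $3$ colours passes all these tests. There are then at most $7$ monochromatic pairs, so the class sizes are $(3,3,1)$, $(4,2,1)$ or $(3,2,2)$. The sums of the three pairs inside a triple form a line of the Fano plane. Any two lines meet, which excludes $(3,3,1)$. In case $(4,2,1)$ the seven sums are distinct and hence add up to $0$, while direct addition gives the vector in the singleton class. In case $(3,2,2)$, let $\{a,b,c\}$ be the triple and $\ell=\{a+b,a+c,b+c\}$. The sums $z_1,z_2$ of the other two classes are distinct and lie outside $\ell$, so $z_1+z_2\in\ell$. But $z_1+z_2=a+b+c\notin\ell$.
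\end{proof}

Until the end of Section \ref{sec:exact}, $n$ is odd and composite, $p$ is its smallest prime divisor and $\Omega=\{1,\ldots,n\}$. Note that $n\ge p^2\ge 2p+1$.

\begin{lemma}\label{upper}
If $\mathcal X$ is a $p$-blocking family on $\Omega$, then $s(A_n)<|\mathcal X|$.
\end{lemma}

\begin{proof}
Let $y\in A_n$. If $y$ is an $n$-cycle, colour $\Omega$ by the orbits of $y^p$. Otherwise colour it by one orbit of $y$ and its complement. Some $x\in\mathcal X$ preserves the colouring, and then $\langle x,y\rangle$ is imprimitive or intransitive.
\end{proof}

A \emph{labelling} is a bijection $\phi\colon\Omega\to\Z_n$, where $\Z_n=\Z/n\Z$. It defines the $n$-cycle $y_\phi$ that adds $1$ to every label. We say that $\phi$ \emph{passes} a test if, for every prime $r$ dividing $n$, the colouring $\phi \bmod r$ passes it. Set
$$\varepsilon(n)=n^2\left(\frac{3p}{2n}\right)^p+2^{-n/2}.$$

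\begin{lemma}\label{rare}
Let $n$ be larger than a suitable absolute constant and let $1\ne x\in A_n$. The proportion of labellings $\phi$ that pass $T(x)$ and satisfy $\langle x,y_\phi\rangle\ne A_n$ is at most $\varepsilon(n)$.
\end{lemma}

\begin{proof}
Let $\phi$ be such a labelling and let $H=\langle x,y_\phi\rangle$, a transitive group.

Suppose first that $H$ is imprimitive. Its blocks are the fibres of $\phi\bmod m$, where $n=dm$ and $d,m\ge p$. If $x$ fixed every block, then $\phi$ would fail $T(x)$ modulo any prime dividing $m$. So there is a block $B$ such that $B^x$ is a different block. For a fixed $d$-set $B$ disjoint from $B^x$, the probability that $B$ and $B^x$ are both fibres of a random labelling modulo $m$ is
$$\frac{m(m-1)}{\binom nd\binom{n-d}{d}}.$$
There are at most $\binom nd$ choices for $B$. Since $p\le d\le (n-d)/2$, we have
$$\binom{n-d}{d}\ge\binom{n-d}{p}\ge\left(\frac{2n}{3p}\right)^p.$$
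Also $\sum_m m^2\le n^2\sum_{d\ge3}d^{-2}<n^2$. So this case contributes at most $n^2(3p/2n)^p$.

Suppose now that $H$ is primitive. By \cite[Theorem 3]{Jones}, a primitive group of composite degree $n$ that contains an $n$-cycle but not $A_n$ lies in a conjugate of $\PGammaL_j(q)$ in its action on $n=(q^j-1)/(q-1)$ points, with $j\ge2$. Here $j\le\log_2 n+1$, the value of $j$ determines $q$, and $|\PGammaL_j(q)|\le q^{j^2+1}\le n^{j+3}$. An $n$-cycle lies in at most $n$ conjugates of any subgroup of $S_n$ \cite[Lemma 2]{FGG}. Hence only $n^{O(\log n)}$ permutations lie in such a group together with a given $n$-cycle.

These groups are $2$-transitive. By Bochert's theorem \cite[Section 5.4]{DM}, for large $n$ every nontrivial element of a $2$-transitive group not containing $A_n$ moves at least $n/8$ points. We may therefore assume that $x$ moves $l\ge n/8$ points. It has at most $l/2$ nontrivial cycles, so its centralizer in the symmetric group on its support has order at most $l^{l/2}$. Thus $x$ has at least $l!/l^{l/2}\ge 2^n$ conjugates in $S_n$. The probability we are estimating is unchanged if we fix the $n$-cycle and take a random conjugate of $x$. So this case contributes at most $n^{O(\log n)}2^{-n}\le 2^{-n/2}$.
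\end{proof}

\begin{lemma}\label{criterion}
Let $n$ be as in Lemma \ref{rare} and let $x_1,\ldots,x_k\in A_n$ be nontrivial. Suppose that the proportion of labellings passing all of $T(x_1),\ldots,T(x_k)$ exceeds $2k\varepsilon(n)$. Then each of the two $A_n$-classes of $n$-cycles contains an element $y$ with $\langle x_i,y\rangle=A_n$ for all $i$.
\end{lemma}

\begin{proof}
Write $\Z_n=\Z_{p^a}\times\Z_{n'}$ with $p\nmid n'$. Let $\tau$ be a transposition of $\Z_{p^a}$, chosen to swap two elements congruent modulo $p$ if $a\ge2$. Then $\pi=\tau\times 1$ is an odd permutation of $\Z_n$, and it preserves the relation of congruence modulo each prime divisor of $n$. The labellings $\phi$ and $\pi\circ\phi$ pass the same tests, and their $n$-cycles lie in different $A_n$-classes. So each class receives half of the labellings that pass all the tests. Now apply Lemma \ref{rare} to each $x_i$.
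\end{proof}

\section{Proof of Theorem \ref{order}}

The upper bound follows from Lemmas \ref{mu} and \ref{upper}. For the lower bound we use the local lemma in two settings.
\begin{enumerate}
\item[(a)] Each event is determined by a subset of a family of independent random variables. Two events are adjacent if their subsets meet.
\item[(b)] Each event says that a uniformly random bijection between two finite sets extends a given partial injection. Two events are adjacent if their domains meet or their images meet.
\end{enumerate}

\begin{teor}[\cite{EL} for (a), \cite{ES,LS} for (b)]\label{lll}
Consider finitely many events as in \textup{(a)} or \textup{(b)}, with weights $0\le w_A\le 1/2$ such that
$$\Pr(A)\le w_A\exp\Big(-2\sum_{B\text{ adjacent to }A}w_B\Big)$$
for every event $A$. Then the probability that none of them occurs is at least $\exp(-2\sum_A w_A)$.
\end{teor}

This is the usual statement combined with $1-w\ge e^{-2w}$ for $0\le w\le1/2$. In particular, the condition holds at $A$ if $w_A\ge 2\Pr(A)$ and the weights adjacent to $A$ add up to at most $1/5$.

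Set $\theta=10^{-3}$.

\begin{prop}\label{many}
If $p$ is sufficiently large and $T_1,\ldots,T_k$ are tests on $\Omega$ with $k\le\theta^2p^3$, then the proportion of labellings passing all of them is at least $n^{-p/10}$.
\end{prop}

Let us see why this suffices. Since $p\le\sqrt n$, for large $p$ we have $k\le n^{3/2}$, $3p/2n\le n^{-1/3}$ and $2^{-n/2}\le n^{-p}$. Hence
$$2k\varepsilon(n)\le 2n^{3/2}\left(n^{2-p/3}+n^{-p}\right)<n^{-p/10}.$$
By Lemma \ref{criterion}, $u(A_n)\ge\lfloor\theta^2p^3\rfloor$ for all large $p$. The finitely many remaining values of $p$ are covered by the bound $u(A_n)\ge2$ of \cite{BGK}, after decreasing $c$.

We now prove Proposition \ref{many}. A labelling is a transversal of the sets $\{v\}\times\Z_n$, $v\in\Omega$, and we want it to avoid the conflicts created by the tests. A single point may lie in all the tests, so we first set aside the points of large degree, as is usual in hypergraph colouring.

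Call a point \emph{heavy} if it occurs in $T_i$ for more than $\theta p^2$ indices $i$, and \emph{light} otherwise. The number $h$ of heavy points satisfies
$$h\le\frac{4k}{\theta p^2}\le4\theta p.$$
Give the heavy points the labels $1,\ldots,h$ in a fixed order. These labels are pairwise incongruent modulo every prime divisor of $n$. A random labelling makes this assignment with probability at least $n^{-h}$. It is therefore enough to show that, conditionally on this assignment, all the tests are passed with probability at least $n^{-p/20}$.

View each test as a graph with two edges. If a component contains two heavy points, the test is passed automatically and we discard it. For each remaining test $T_i$, let $L_i$ be its set of light points and let $l_i=|L_i|$, so that $2\le l_i\le4$. For every prime $r\mid n$ the following holds.
\begin{itemize}
\item[$(*)$] Exactly $n^{l_i}/r^2$ of the maps $L_i\to\Z_n$ make $T_i$ fail modulo $r$. At most $n^{l_i-1}/r$ of these take a given value at a given point.
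\end{itemize}
For the first claim, root each component, using its heavy point as the root if it has one. Each of the two edges then prescribes the residue of its endpoint farther from the root, and this endpoint is light. For the second claim, there is another light point in $L_i$, and its residue is prescribed by the label of a neighbour.

\subsection{Case $n\le p^{10}$}

Here $n$ has at most $10$ prime divisors. We work in setting (b), with a random bijection from the light points to the $n-h$ unused labels. We introduce one event for each remaining test $T_i$, each prime $r\mid n$ and each injection from $L_i$ to the unused labels that makes $T_i$ fail modulo $r$. The event says that the bijection extends this injection. Since $h\le\sqrt n$, its probability is at most $2n^{-l_i}$ for large $p$. We give it weight $4n^{-l_i}$.

By $(*)$, the events belonging to one pair $(i,r)$ have total weight at most $4/p^2$. So the events whose domain contains a given light point have total weight at most
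$$\theta p^2\cdot10\cdot\frac4{p^2}=40\theta.$$
By the second part of $(*)$, the events whose image contains a given label have total weight at most
$$k\cdot10\cdot4\cdot\frac{4}{np}\le160\,\theta^2,$$
where we used $n\ge p^2$. The weights adjacent to any event therefore add up to at most $4(40\theta+160\theta^2)<1/5$, and Theorem \ref{lll} applies. The sum of all the weights is at most $40k/p^2\le40\theta^2p$. Thus all the tests are passed with probability at least
$$\exp(-80\theta^2p)\ge n^{-p/20}.$$

\subsection{Case $n>p^{10}$}

Now $n$ may have many prime divisors, and we use their independence. Let $L$ be the union of the sets $L_i$, so that $|L|+h\le4k\le p^3$. Give the points of $L$ independent uniform labels in $\Z_n$. The reductions of these labels modulo the maximal prime powers dividing $n$ are independent random variables, and we work in setting (a) with these variables. There are two kinds of events.
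\begin{itemize}
\item $A_{i,r}$: the test $T_i$ fails modulo the prime $r\mid n$. It has probability $r^{-2}$ and we give it weight $2r^{-2}$.
\item $D_{v,v'}$: the distinct points $v,v'$ receive the same label, where $v\in L$ and $v'$ is in $L$ or is heavy. We take one such event for each unordered pair. It has probability $1/n$ and we give it weight $n^{-1/2}$.
\end{itemize}
The events of the second kind that involve a given point have total weight at most $p^3n^{-1/2}\le p^{-2}$.

The event $A_{i,r}$ is adjacent to $A_{j,r'}$ only if $r=r'$ and $L_i\cap L_j\ne\varnothing$. So the weights adjacent to it add up to at most $4(2\theta+p^{-2})<1/5$. Since $n$ has at most $\log n$ prime divisors, the weights adjacent to $D_{v,v'}$ add up to at most
$$2(2\theta\log n+p^{-2})\le\tfrac14\log n.$$
The hypothesis of Theorem \ref{lll} thus holds for both kinds of events. The sum of all the weights is at most $2\theta^2p\log n+p$. For large $p$, no event occurs with probability at least
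$$\exp(-4\theta^2p\log n-2p)\ge n^{-p/20}.$$

Conditioning on the absence of all the events $D_{v,v'}$ can only increase this probability. After this conditioning, the labels on $L$ are distributed as in a uniform labelling with the prescribed heavy labels. This proves Proposition \ref{many}, and with it Theorem \ref{order}.

\section{Proof of Theorem \ref{exact}}\label{sec:exact}

Fix $p$ and let $k=\mu(p)-1$. A smallest $p$-blocking family moves at most $4\mu(p)$ points. By Lemma \ref{upper}, $s(A_n)\le k$ as soon as $n\ge4\mu(p)$.

Conversely, let $x_1,\ldots,x_k\in A_n$ be nontrivial. Let $L$ be the set of points occurring in $T(x_1),\ldots,T(x_k)$, so that $|L|\le4k$. Since $k<\mu(p)$, some colouring of $L$ with $p$ colours passes all these tests. Hence, for every prime $r\ge p$, a uniformly random colouring of $L$ with $r$ colours passes them all with probability at least
$$\beta_r:=\max\{r^{-4k},\,1-k/r^2\}.$$
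The product $\beta$ of the numbers $\beta_r$ over all primes $r\ge p$ is positive, because $\sum r^{-2}$ converges, and it depends only on $p$.

Give the points of $L$ independent uniform labels in $\Z_n$. By the Chinese remainder theorem, all the tests are passed modulo all the prime divisors of $n$ with probability at least $\beta$. Two labels coincide with probability at most $16k^2/n$. So the proportion of labellings of $\Omega$ that pass all the tests is at least $\beta-16k^2/n$.

As $p\ge3$ is fixed, $\varepsilon(n)=O(1/n)$. Therefore $\beta-16k^2/n>2k\varepsilon(n)$ once $n$ exceeds a bound depending only on $p$. Lemma \ref{criterion} then gives $u(A_n)\ge k$, as required.

\section{Proof of Theorem \ref{fifteen}}

The group $S_{15}$ is the union of $A_{15}$ and its $2^{14}-1$ maximal intransitive subgroups, so $\omega(S_{15})\le2^{14}$. For the reverse inequality we use the following result.

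\begin{teor}[Theorem 2 in \cite{haxell}]\label{haxell}
Suppose that a graph has maximum degree at most $D$, where $D$ is a positive integer, and that its vertices are partitioned into classes of size at least $2D$. Then there is an independent set containing one vertex from each class.
\end{teor}

Our classes have very different sizes, so we restate this with weights. Write $C(y)$ for the class of a vertex $y$. An independent transversal exists provided that
\begin{equation}\label{weighted}
\sum_{y\text{ adjacent to }x}\frac1{|C(y)|}\le\frac12\qquad\text{for every vertex }x.
\end{equation}
Indeed, let $M$ be an even common multiple of the class sizes and replace each vertex $y$ by $M/|C(y)|$ copies. Every class now has size $M$ and every degree is at most $M/2$, so Theorem \ref{haxell} applies.

For $\Delta\subseteq\{1,\ldots,15\}$ with $1\le|\Delta|\le7$, let $C_\Delta$ be the set of permutations whose two orbits are $\Delta$ and its complement. Let $C_\varnothing$ be the set of $15$-cycles. These are $2^{14}$ disjoint classes. Two elements of different classes generate a transitive group that contains an odd permutation. Every primitive group of degree $15$ other than $S_{15}$ lies in $A_{15}$ (see the list in \cite[Appendix B]{DM}). So the two elements generate $S_{15}$ unless they preserve a common block system with $3$ or $5$ blocks, in which case we join them by an edge. It remains to check \eqref{weighted}.

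Let $x\in C_\Delta$ with $|\Delta|=a\ge1$. As in \cite[Section 3.2]{FGG}, a system of $m$ blocks of size $d$ preserved by $x$ is of one of two kinds. Either $\Delta$ is a union of blocks, which gives one system if $d\mid a$, or both cycles meet every block, which gives $m$ systems if $m\mid a$. A $15$-cycle preserves one system for each $m$. Writing $f_m(a)$ for the number of systems with $m$ blocks preserved by $x$, the nonzero values are as follows.
$$\begin{array}{c|cccc}
a&0&3&5&6\\ \hline
\binom{15}{a}&1&455&3003&5005\\
f_3(a)&1&3&1&3\\
f_5(a)&1&1&5&1
\end{array}$$
There are $N_3=126126$ systems with $3$ blocks and $N_5=1401400$ systems with $5$ blocks. By double counting, the stabilizer $H$ of a system with $m$ blocks contains a proportion $f_m(a)/N_m$ of the vertices with $|\Delta|=a$. Hence
$$W_m:=\sum_{\Delta}\frac{|H\cap C_\Delta|}{|C_\Delta|}=\frac1{N_m}\sum_{a=0}^7\binom{15}{a}f_m(a),$$
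which gives
$$W_3=\frac{19384}{126126}<0.154,\qquad W_5=\frac{20476}{1401400}<0.015.$$
The left-hand side of \eqref{weighted} is at most
$$f_3(a)W_3+f_5(a)W_5\le\max\{3W_3+W_5,\ W_3+5W_5\}<0.48.$$
So an independent transversal exists, and it is a pairwise generating set of size $2^{14}$.

\end{document}
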